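\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!50!black]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}
\let\eps=\varepsilon
\let\sm=\smallsetminus
\let\vn=\varnothing

\begin{document}

\title[Discs in hypergraphs with $4$-cycle-free links]{Removal of nonpositively curved discs from hypergraphs with $4$-cycle-free links}
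\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sparse removal lemma in $K_{1,2,2}$-free $3$-uniform hypergraphs for every
triangulated disc whose interior vertices have degree at least six. This covers arbitrarily
large pieces of the Euclidean and hyperbolic triangular tilings. The ratio of hyperedges to
vertices in these discs comes arbitrarily close to~$2$, beyond which even a random hypergraph
with~$n^{5/2}$ hyperedges has no copies. The host hypergraph need not have a dense model, and
the proof uses regularity for graphs only. We also obtain a counting lemma for these discs,
and both results for the corresponding plane graphs in $C_4$-free graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the hypergraph removal lemma~\cite{G07,NRS06,RS04}, all copies of a fixed $k$-uniform
hypergraph~$F$ in an $n$-vertex host can be destroyed by deleting $o(n^k)$ hyperedges,
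provided that there are only $o(n^{v(F)})$ of them. For hosts of density $p=o(1)$ one would like
to replace these two quantities by $o(pn^k)$ and $o(p^{e(F)}n^{v(F)})$. This is possible for subgraphs
of suitable random graphs~\cite{CGSS14} and for hypergraphs with a pseudorandom
majorant~\cite{CFZ15}. Conlon, Fox, Sudakov, and Zhao~\cite{CFSZ21} discovered that a single forbidden
subgraph can take the place of such assumptions.

\begin{thm}[Conlon, Fox, Sudakov \& Zhao]\label{thm:CFSZ}
In a $C_4$-free graph on~$n$ vertices with $o(n^{5/2})$ copies of~$C_5$, some set of $o(n^{3/2})$
edges meets all of these copies. \qed
\end{thm}

In~\cite{CFSZ22} they asked which graphs can stand in for~$C_5$ and gave a recursive family of
examples. We refer to Conlon's survey~\cite{C26} for this problem, and to~\cite{Z26} for work of
Pascadi and Zhang on longer cycles.

Basu, Reiher, R\"odl, and Schacht~\cite{BRRS26} recently obtained a result of this kind for $3$-uniform
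hypergraphs. Their hosts are $K_{1,2,2}$-free, which means that every vertex has a $C_4$-free link.
Such hypergraphs have $O(n^{5/2})$ hyperedges and this order is attained~\cite{M02}, so the relevant
density is again
\[
	p=n^{-1/2}\,.
\]
We keep this notation throughout. Let $\mathcal C_7^-$ be the tight cycle of length seven with one
hyperedge omitted.

\begin{thm}[Basu, Reiher, R\"odl \& Schacht]\label{thm:BRRS}
In a $K_{1,2,2}$-free hypergraph on~$n$ vertices with $o(p^6n^7)$ copies of~$\mathcal C_7^-$, some set of
$o(pn^3)$ hyperedges meets all of these copies. \qed
\end{thm}

How far beyond this example does the removal lemma reach? Every hyperedge of~$\mathcal C_7^-$ contains a pair
lying in no other hyperedge. For this reason it suffices in~\cite{BRRS26} to measure densities relative to two of the
three pairs of a triple, and in this weak sense $K_{1,2,2}$-free hypergraphs have no dense spots.
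Once all three pairs matter, dense spots do occur. For a large prime~$q$, take three copies of~$\FF_q^2$
as vertex classes and let $xyz$ be a hyperedge if
\[
	\det(x,y)+\det(y,z)+\det(z,x)=1\,.
\]
The left-hand side equals $\det(y-x,z-x)$, so this hypergraph is $K_{1,2,2}$-free and has about~$q^5$
hyperedges. Split~$\FF_q$ into~$M$ almost equal intervals and colour each pair by the interval containing its
determinant. Only $O(M^2)$ of the~$M^3$ colour patterns support a hyperedge. As~$M$ is arbitrary, there is
no bounded dense model to which the hypergraph removal lemma could be applied.

We show that the sparse removal lemma nevertheless holds for a large class of hypergraphs, in which most
hyperedges may share all of their pairs. By a \emph{disc} we mean a finite simplicial complex homeomorphic to
the closed $2$-dimensional ball, and we identify it with the hypergraph of its triangles. A disc is
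\emph{nonpositively curved} if each interior vertex lies in at least six triangles. Nothing is required at the boundary.

\begin{thm}[Sparse removal lemma for discs]\label{thm:main}
For every nonpositively curved disc~$F$ and every $\mu>0$ there exists $c>0$ such that the following holds
for sufficiently large~$n$.

If a $K_{1,2,2}$-free $3$-uniform hypergraph on~$n$ vertices contains at most $cp^{e(F)}n^{v(F)}$ copies
of~$F$, then one can delete fewer than $\mu pn^3$ of its hyperedges so that no homomorphic image of~$F$ remains.
\end{thm}

A disc with~$\ell$ boundary vertices satisfies $e(F)=2v(F)-\ell-2$. For large hexagonal pieces of the triangular
lattice the ratio $e(F)/v(F)$ therefore tends to~$2$, whereas it is $6/7$ for~$\mathcal C_7^-$. The value~$2$ is the
natural limit, since $p^{e(F)}n^{v(F)}\to0$ if $e(F)>2v(F)$. A disc with an interior vertex of odd degree is not
tripartite. For tripartite~$F$ a single hyperedge is a homomorphic image, and the theorem says that every
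$K_{1,2,2}$-free hypergraph with $\Omega(n^{5/2})$ hyperedges contains $\Omega(n^{1+\ell/2})$ copies of~$F$.

The same argument applies to graphs. Call a $2$-connected plane graph \emph{nonpositively curved} if its bounded
faces have length at least six and its vertices off the outer cycle have degree at least three.

\begin{thm}[Sparse removal lemma for plane graphs]\label{thm:graphs}
For every nonpositively curved plane graph~$F$ and every $\mu>0$ there exists $c>0$ such that the following holds
for sufficiently large~$n$. If a $C_4$-free graph on~$n$ vertices contains at most $cp^{e(F)}n^{v(F)}$ copies of~$F$, then
one can delete fewer than $\mu pn^2$ of its edges so that no homomorphic image of~$F$ remains.
\end{thm}

For hosts that do have a dense model, we also prove a two-sided counting lemma for both classes
(Proposition~\ref{prop:counting}). In particular, nonpositively curved plane graphs are countable in the sense
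of~\cite{CFSZ22}.

These results are not a classification. Interior vertices of degree four cannot be allowed in
Theorem~\ref{thm:main}, because $K_{1,2,2}$ is itself a disc, but we do not know whether degree five can be.
Theorems~\ref{thm:CFSZ} and~\ref{thm:BRRS} are not special cases of ours, and we do not use them.

In~\S\ref{sec:outline} we reduce the theorems to statements about a recursively defined class of hypergraphs.
The geometric part of the proof occupies~\S\ref{sec:geometry}, and the analytic part is carried out in
\S\S\ref{sec:decoupling}\,--\,\ref{sec:counting}.

\section{Outline of the proof}\label{sec:outline}

We delete the vertices of~$F$ one at a time. In the main case the deleted vertex~$b$ lies in just two triangles $abc_1$
and~$abc_2$, so that it forms a path~$c_1bc_2$ in the link of~$a$. As observed in~\cite{AKSV14,CFSZ21}, the ends
of such paths in a $C_4$-free graph with $\Omega(n^{3/2})$ edges form a dense graph. In each link separately, we bound
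this dense graph from below by a weighted complete bipartite graph, up to an error which is small in the cut norm.
A complete bipartite graph only places conditions on the pairs $ac_1$ and~$ac_2$, and these can be handed on to the
remaining triangles. Nonpositive curvature allows us to cut the rest of the disc along a straight line
separating~$c_1$ from~$c_2$, and this makes the error negligible.

It costs nothing to work in an arbitrary uniformity $k\ge2$. The \emph{link} of a $(k-2)$-set~$S$ in a $k$-uniform
hypergraph $H=(V,E)$ is the graph on~$V$ whose edges are the pairs~$xy$ with $S\cup\{x,y\}\in E$. For $k=2$ this is~$H$ itself.
Given $K\ge1$ and $|V|=n$, we say that~$H$ is \emph{$K$-bounded} if all these links are $C_4$-free and have
maximum degree at most~$K\sqrt n$.

\begin{dfn}[Reducible pair]\label{def:reducible}
Let~$F$ be a $k$-uniform hypergraph and $R\subseteq V(F)$. The pair $(F,R)$ is \emph{reducible} if~$R$ contains no hyperedge and
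$V(F)\sm R$ has an enumeration $w_1,\dots,w_s$ with the following property. Each~$w_i$ lies in at most two hyperedges of
$F[R\cup\{w_1,\dots,w_i\}]$, and if there are two, then they have $k-1$ vertices in common.
\end{dfn}

This condition provides upper bounds, much as tameness does in~\cite{CFSZ22}.

\begin{dfn}[Admissible hypergraph]\label{def:admissible}
A single hyperedge is \emph{admissible}. A larger $k$-uniform hypergraph~$F$ is \emph{admissible} if it has a vertex~$b$ such
that $F'=F-b$ is admissible and one of the following holds.
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{it:A} The vertex~$b$ lies in exactly one hyperedge $T\cup\{b\}$, the set~$T$ is contained in a hyperedge of~$F'$, and
$(F',T)$ is reducible.
\item\label{it:B} The vertex~$b$ lies in exactly two hyperedges $e_1=S\cup\{c_1,b\}$ and $e_2=S\cup\{c_2,b\}$, and each of the sets
$S\cup\{c_i\}$ is contained in a hyperedge of~$F'$. Moreover, there is a partition $V(F')=Z\cup U_1\cup U_2$ with
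$S\subseteq Z$ and $c_i\in U_i$ such that no hyperedge of~$F'$ meets both~$U_1$ and~$U_2$, and the pairs
\[
	(F_0,S)\,,\qquad (F_1,Z\cup\{c_1\})\,,\qquad (F_2,Z\cup\{c_2\})
\]
are reducible. Here $F_0=F'[Z]$, and for $i=1,2$ the hypergraph~$F_i$ has vertex set $Z\cup U_i$ and consists of the
hyperedges of~$F'$ meeting~$U_i$.
\end{enumerate}
\end{dfn}

\begin{prop}[Nonpositive curvature]\label{prop:geometry}
Nonpositively curved discs and nonpositively curved plane graphs are admissible.
\end{prop}

Let~$F$ and $H=(V,E)$ be $k$-uniform and $|V|=n$. An \emph{$H$-weighting} of~$F$ is a family $f=(f_e)_{e\in E(F)}$ of functions
$f_e\colon V^e\to[0,p^{-1}]$ such that~$f_e$ vanishes on all maps $e\to V$ whose image is not a hyperedge of~$H$. We put
\[
	\Lambda_F(f)=n^{-v(F)}\sum_{\psi}\prod_{e\in E(F)}f_e(\psi|_e)\,,
\]
where~$\psi$ ranges over the \emph{injective} maps $V(F)\to V$. Thus there are at least $\Lambda_F(f)p^{e(F)}n^{v(F)}$
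embeddings of~$F$ into~$H$.

A set~$\Phi$ of homomorphisms $F\to H$ is \emph{scattered} if no two of its members agree on a hyperedge of~$F$. Its members need not be
injective. It defines an $H$-weighting~$f^\Phi$, where $f^\Phi_e$ equals~$p^{-1}$ on $\{\varphi|_e\colon\varphi\in\Phi\}$ and vanishes elsewhere.

\begin{prop}[Supersaturation]\label{prop:super}
For every admissible $k$-uniform hypergraph~$F$, every $K\ge1$, and every $\mu\in(0,1]$ there is $c=c(F,K,\mu)\in(0,1]$ such that the following
holds for sufficiently large~$n$. If~$H$ is $K$-bounded and~$\Phi$ is a scattered set of at least~$\mu pn^k$ homomorphisms $F\to H$, then
$\Lambda_F(f^\Phi)\ge c$.
\end{prop}

For the counting lemma we need the \emph{cut norm} of a function $h\colon V^k\to\RR$, which is
\[
	\cut h=\sup_{\alpha_1,\dots,\alpha_k}\Bigl|\EE_{x\in V^k}\,h(x)\prod_{i=1}^k\alpha_i(x)\Bigr|\,,
\]
where $\alpha_i\colon V^k\to[0,1]$ does not depend on the $i$-th coordinate. All expectations and $L^q$-norms refer to uniform
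probability measures. For functions $g_e\colon V^e\to[0,1]$ we write $t_F(g)=\EE_\psi\prod_{e\in E(F)}g_e(\psi|_e)$, the average being
taken over all maps $\psi\colon V(F)\to V$.

\begin{prop}[Sparse counting lemma]\label{prop:counting}
For every admissible $k$-uniform hypergraph~$F$, every $K\ge1$, and every $\eps>0$ there is $\delta>0$ such that the following holds for
sufficiently large~$n$. If~$H$ is $K$-bounded, $f$ is an $H$-weighting of~$F$, and the functions $g_e\colon V^e\to[0,1]$ satisfy
$\cut{f_e-g_e}\le\delta$ for all $e\in E(F)$, then
\[
	|\Lambda_F(f)-t_F(g)|\le\eps\,.
\]
\end{prop}

By~\cite[\S3]{CFSZ22}, countability of a graph only has to be checked in hosts of maximum degree at most~$2\sqrt n$. It therefore follows from
the case $k=K=2$. We now derive the removal lemmata.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:graphs} assuming Propositions~\ref{prop:geometry} and~\ref{prop:super}]
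Let $k\in\{2,3\}$ be the uniformity of~$F$, which is admissible by Proposition~\ref{prop:geometry}. We may suppose $\mu\le1$ and set
\[
	K=\frac4\mu\,,\qquad \mu'=\frac{\mu}{2e(F)}\,,\qquad c=\frac{c(F,K,\mu')}{2\,v(F)!}\,.
\]
Let~$H$ be the given host. The degrees in any of its links satisfy $\sum_x d(x)(d(x)-1)\le n^2$, so those exceeding~$K\sqrt n$ add up
to at most $2n^{3/2}/K$. There are at most~$n^{k-2}$ links. Hence we can delete at most $\mu pn^k/2$ hyperedges and arrive at a $K$-bounded
hypergraph~$H'$.

Take a maximal set~$\Phi$ of homomorphisms $F\to H'$ whose images have pairwise no hyperedge in common. This set is scattered. If
$|\Phi|\ge\mu'pn^k$, then Proposition~\ref{prop:super} yields at least $2cp^{e(F)}n^{v(F)}$ copies of~$F$, contrary to our assumption.
So the images contain fewer than $\mu pn^k/2$ hyperedges altogether. By maximality, deleting them leaves no homomorphic image of~$F$.
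\end{proof}

\section{Cutting discs along straight lines}\label{sec:geometry}

In this section we prove Proposition~\ref{prop:geometry}. The arguments are of a kind familiar from small cancellation theory~\cite{LS77}
and simplicial nonpositive curvature~\cite{JS06}.

Let~$D$ be a disc and let~$t(v)$ be the number of triangles at a vertex~$v$. The link of~$v$ is a path with~$t(v)$ edges if~$v$ lies on
the boundary cycle~$\partial D$, and a cycle of length~$t(v)$ otherwise. Euler's formula gives
$\sum_{v\notin\partial D}(6-t(v))+\sum_{v\in\partial D}(3-t(v))=6$. So for nonpositively curved~$D$ we have
\begin{equation}\label{eq:GB}
	\sum_{v\in\partial D}\bigl(3-t(v)\bigr)\ge6\,.
\end{equation}
A boundary vertex with $t(v)\le2$ is called a \emph{corner}. Each term in~\eqref{eq:GB} is at most~$2$, so there are at least three corners.
Every cycle in~$D$ bounds a disc, which is again nonpositively curved.

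Let $D-w$ denote the subcomplex of all simplices avoiding~$w$. For a corner~$w$ there are three possibilities.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:ear} We have $t(w)=1$. Then $D-w$ is a disc, or a single edge if~$D$ is a triangle.
\item\label{it:flip} The link of~$w$ is a path $c_1ac_2$ with $a\notin\partial D$. Then $D-w$ is a disc.
\item\label{it:split} The link of~$w$ is a path $c_1ac_2$ with $a\in\partial D$. Then the edge~$wa$ cuts~$D$ into two discs $D_1$ and~$D_2$.
Each $D_i-w$ is a disc or an edge, and $D-w$ consists of these two complexes, which meet only in~$a$.
\end{enumerate}

\begin{lemma}\label{lem:corner}
Every nonpositively curved disc has a corner of type~\ref{it:ear} or~\ref{it:flip}.
\end{lemma}

\begin{proof}
A \emph{chord} is an edge which joins two boundary vertices but does not belong to~$\partial D$. If there is no chord, then any corner will do.
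Otherwise choose a chord~$uv$ and one of the two discs~$D^*$ into which it cuts~$D$, with as few triangles as possible. The disc~$D^*$
has a corner $w\notin\{u,v\}$, and~$w$ is a corner of~$D$ as well. If it were of type~\ref{it:split}, then the chord~$wa$ would cut off a
disc properly contained in~$D^*$.
\end{proof}

A nonempty path $R\subseteq\partial D$ is \emph{almost straight} if each of its inner vertices lies in at least three triangles, except for at most
one, which lies in two. Paths on one or two vertices are almost straight.

\begin{lemma}\label{lem:peel}
Let~$R$ be an almost straight path in the boundary of a nonpositively curved disc~$D$. Then~$R$ is an induced path, and the other vertices
have an enumeration $w_1,\dots,w_s$ such that the neighbours of~$w_i$ in $V(R)\cup\{w_1,\dots,w_{i-1}\}$ lie on a path with at most two edges
in the link of~$w_i$. In particular, $(D,V(R))$ is reducible.
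\end{lemma}

\begin{proof}
We use induction on the number of vertices and also allow~$D$ to be a single edge, in which case the claim is trivial. The two ends of~$R$
contribute at most~$4$ to~\eqref{eq:GB}, and its inner vertices contribute at most~$1$. So there is a corner $w\notin V(R)$, and we put it last in
the enumeration.

The ends of the link of~$w$ are its neighbours on~$\partial D$ and, therefore, they are not inner vertices of~$R$. In
cases~\ref{it:ear} and~\ref{it:flip} the path~$R$ is thus almost straight in $D-w$, and we apply the induction hypothesis.
In case~\ref{it:split} with $a\in V(R)$, we apply it to $D_i-w$ and the path $R\cap D_i$ for $i=1,2$. In case~\ref{it:split} with
$a\notin V(R)$, we may suppose $R\subseteq D_1-w$ and apply it to $D_1-w$ with the path~$R$ and to $D_2-w$ with the one-vertex path~$a$.
Either way, we list the vertices of $D_1-w$ before those of $D_2-w$.

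The last assertion follows, since no link in~$D$ contains a cycle of length three.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.15cm,0cm)},y={(0.575cm,0.996cm)}]
	\fill[blue!10] (2,0)--(0,2)--(-2,2)--(-2,1)--(-1,0)--cycle;
	\fill[green!12] (2,0)--(2,-2)--(0,-2)--(-1,-1)--(-1,0)--cycle;
	\fill[red!18] (-2,0)--(-2,1)--(-1,0)--(-1,-1)--cycle;
	\begin{scope}
		\clip (2,0)--(0,2)--(-2,2)--(-2,0)--(0,-2)--(2,-2)--cycle;
		\foreach \i in {-1,0,1}{
			\draw[black!50] (-3,\i)--(3,\i);
			\draw[black!50] (\i,-3)--(\i,3);
			\draw[black!50] (\i+3,-3)--(\i-3,3);}
	\end{scope}
	\draw (2,0)--(0,2)--(-2,2)--(-2,0)--(0,-2)--(2,-2)--cycle;
	\draw[line width=1.6pt] (-2,1)--(-1,0)--(-1,-1) (-1,0)--(2,0);
	\node[left] at (-2,0) {$b$};
	\node[left] at (-2,1) {$c_1$};
	\node[left] at (-1,-1) {$c_2$};
	\node[above=4pt] at (-1,0) {$a$};
	\node[right] at (2,0) {$z_m$};
	\node at (1.8,1.2) {$D'_1$};
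	\node at (3,-1.2) {$D'_2$};
\end{tikzpicture}
\caption{The edge~$ba$ is prolonged to a straight line, which separates~$c_1$ from~$c_2$.}
\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:cut}
Let~$b$ be a corner of type~\ref{it:flip} with link $c_1ac_2$ in a nonpositively curved disc~$D$. Then $D-b$ is the union of two discs $D'_1$
and~$D'_2$ whose intersection is a path $z_0\dots z_m$ with $z_0=a$, such that $c_iz_0\dots z_m$ is an almost straight path in~$\partial D'_i$
for $i=1,2$.
\end{lemma}

\begin{proof}
Put $z_{-1}=b$ and $z_0=a$ (see Figure~\ref{fig:cut}). As long as~$z_j$ is an interior vertex that has not occurred before, choose~$z_{j+1}$ at
distance at least three from~$z_{j-1}$ in the link of~$z_j$. This is possible because that link is a cycle of length at least six. There are then at least
three triangles at~$z_j$ on either side of $z_{j-1}z_jz_{j+1}$.

If the process stopped at a repeated vertex, it would produce a cycle bounding a disc with at most one corner, which is impossible.
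So it stops at a boundary vertex $z_m\ne b$. The path $bz_0\dots z_m$ cuts~$D$ into two discs $D_1$ and~$D_2$, where~$D_i$ contains the
triangle~$abc_i$. As~$D_i$ has a corner other than $b$ and~$z_m$, its boundary is not just this path together with an edge~$z_mb$. In other words,
$c_i\ne z_m$. Now $D'_i=D_i-b$ is a disc in which~$z_0$ lies in at least two triangles and each of $z_1,\dots,z_{m-1}$ lies in at least three.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
We treat discs by induction on the number of vertices. Suppose that~$D$ is not a single triangle, and let~$b$ be a corner provided by
Lemma~\ref{lem:corner}. Then $D'=D-b$ is a nonpositively curved disc, so it is admissible. If~$b$ has type~\ref{it:ear}, then its link~$T$ is a boundary
edge of~$D'$, and~\ref{it:A} holds by Lemma~\ref{lem:peel}. If~$b$ has type~\ref{it:flip}, we apply Lemma~\ref{lem:cut} and set
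\[
	S=\{a\}\,,\qquad Z=\{z_0,\dots,z_m\}\,,\qquad U_i=V(D'_i)\sm Z\,.
\]
Lemma~\ref{lem:peel} shows that~$Z$ induces a path, so~$F_0$ has no hyperedges and $F_i=D'_i$. It also shows that $(F_i,Z\cup\{c_i\})$ is reducible.
Hence~\ref{it:B} holds.

Next, let a nonpositively curved plane graph be given. Colour its vertices black, insert a white vertex into each bounded face, and join it to all vertices of
that face. The result is a nonpositively curved disc in which every triangle has exactly one white vertex. We prove by induction that for every such
coloured disc~$D$, the graph~$G(D)$ induced by the black vertices is admissible. Note that~$G(D)$ has no isolated vertices and that the colours alternate along
the link of a black vertex. In an enumeration provided by Lemma~\ref{lem:peel}, every black vertex~$w_i$ thus has at most two black neighbours in
$V(R)\cup\{w_1,\dots,w_{i-1}\}$.

If~$D$ is a triangle, then~$G(D)$ is an edge. Otherwise let $b$ and~$D'$ be as above. If~$b$ is white, then $G(D)=G(D')$. If~$b$ is black and has a single black
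neighbour~$c$, then $c\in\partial D'$, and Lemma~\ref{lem:peel} yields~\ref{it:A} with $T=\{c\}$. In the remaining case~$b$ has type~\ref{it:flip}, the vertices
$c_1$ and~$c_2$ are black, and~$a$ is white. We take $S=\vn$ and keep only the black vertices of the above sets $Z$, $U_1$, and~$U_2$. Now~$F_0$ is a subgraph of a path,
so $(F_0,\vn)$ is reducible. By Lemma~\ref{lem:peel} the only neighbour of~$c_i$ among $z_0,\dots,z_m$ is the white vertex~$a$, and $(F_i,Z\cup\{c_i\})$ is reducible.
So~\ref{it:B} holds.
\end{proof}

\section{Eliminating a vertex}\label{sec:decoupling}

Throughout this section $H=(V,E)$ is $K$-bounded and~$f$ is an $H$-weighting of~$F$. We use the same letter for the restriction of~$f$ to a subhypergraph.
For $R\subseteq V(F)$ and $h\colon V^R\to\RR$ we set
\[
	\Lambda_F(f;h)=n^{-v(F)}\sum_{\psi}h(\psi|_R)\prod_{e\in E(F)}f_e(\psi|_e)\,,
\]
again summing over injective maps.

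\begin{fact}\label{fact:upper}
If $(F,R)$ is reducible, then every map $R\to V$ extends to at most $(Kp)^{e(F)}n^{v(F)-|R|}$ embeddings of~$F$ into~$H$. Consequently,
$|\Lambda_F(f;h)|\le K^{e(F)}\lVert h\rVert_1$.
\end{fact}

\begin{proof}
Embed $w_1,\dots,w_s$ in this order. A vertex completing no hyperedge has at most~$n$ possible images, and a vertex completing one hyperedge has at most
$K\sqrt n=Kpn$. A vertex completing two hyperedges has to be mapped to a common neighbour of two distinct vertices in a link. This leaves at most $1=p^2n$ choices.
\end{proof}

For $f_1,f_2\colon V^2\to\RR$ we write
\[
	(f_1*f_2)(x_1,x_2)=\EE_y\,f_1(x_1,y)f_2(x_2,y)\,.
\]
Suppose that $f_1,f_2,g_1,g_2$ are nonnegative and that $\EE_xf_2(x,y)\le K$ and $\EE_xg_1(x,y)\le K$ for all~$y$. Then
\begin{equation}\label{eq:compose}
	\cut{f_1*f_2-g_1*g_2}\le K\bigl(\cut{f_1-g_1}+\cut{f_2-g_2}\bigr)\,.
\end{equation}
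Indeed, the difference equals $(f_1-g_1)*f_2+g_1*(f_2-g_2)$, and averaging $f_2$ or~$g_1$ over~$x$ against a $[0,1]$-valued function produces a function of~$y$
with values in~$[0,K]$.

We now average out the vertex~$b$ from Definition~\ref{def:admissible}. In case~\ref{it:A} we define $d\colon V^T\to\RR$ by
\[
	d(\tau)=\EE_y\,f_{T\cup\{b\}}(\tau,y)\,.
\]
In case~\ref{it:B}, a subscript $\sigma\in V^S$ indicates that the coordinates in~$S$ are fixed. So $f_{e_i,\sigma}(x,y)$ is the value of~$f_{e_i}$ at the map extending~$\sigma$
by $c_i\mapsto x$ and $b\mapsto y$. We define $\phi\colon V^{S\cup\{c_1,c_2\}}\to\RR$ by
\[
	\phi_\sigma=f_{e_1,\sigma}*f_{e_2,\sigma}\,.
\]

\begin{lemma}\label{lem:eliminate}
The number $\Lambda_F(f)$ differs by at most $v(F)K^{e(F)}p$ from $\Lambda_{F'}(f;d)$ in case~\ref{it:A} and from $\Lambda_{F'}(f;\phi)$ in case~\ref{it:B}.
\end{lemma}

\begin{proof}
The difference comes from the maps~$\psi$ which embed~$F'$ and satisfy $\psi(b)=\psi(w)$ for some $w\in V(F')$. Fix~$w$. In case~\ref{it:A} these maps contribute at most
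$p^{-1}n^{-1}\Lambda_{F'}(f)\le pK^{e(F')}$, by Fact~\ref{fact:upper}.

In case~\ref{it:B} we may suppose by symmetry that $w\in Z\cup U_1$. We choose~$\psi$ successively on $S$, on~$Z$, on~$c_1$, on~$U_1$, on~$c_2$, and on~$U_2$, applying Fact~\ref{fact:upper} to
$F_0$, $F_1$, and~$F_2$. Since $\psi(S)\cup\{\psi(w),\psi(c_2)\}$ must be a hyperedge, there are only~$Kpn$ choices for~$\psi(c_2)$. So there are at most $(Kp)^{e(F')+1}n^{v(F')}$ relevant maps.
Each contributes at most $p^{-e(F)}n^{-v(F)}=p^{-e(F')}n^{-v(F')}$.
\end{proof}

The next lemma is the reason for asking that~$Z$ separate $c_1$ from~$c_2$. It improves the $L^1$-norm in Fact~\ref{fact:upper} to the cut norm.

\begin{lemma}[Decoupling]\label{lem:decouple}
In case~\ref{it:B}, every function $h\colon V^{S\cup\{c_1,c_2\}}\to\RR$ satisfies
\[
	|\Lambda_{F'}(f;h)|\le C\,\EE_{\sigma\in V^S}\cut{h_\sigma}\,,\qquad\text{where } C=2^{v(F)}K^{e(F)}\,.
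\]
\end{lemma}

\begin{proof}
For a uniformly random partition $V=W_1\cup W_2$, every injective map $\psi\colon V(F')\to V$ satisfies
\begin{equation}\label{eq:split}
	\psi(U_1)\subseteq W_1\quad\text{and}\quad\psi(U_2)\subseteq W_2
\end{equation}
with the same probability $2^{-|U_1|-|U_2|}$. It thus suffices to fix a partition and to show that the part~$\Lambda^*$ of $\Lambda_{F'}(f;h)$ coming from the maps with~\eqref{eq:split} has
absolute value at most $K^{e(F')}\EE_\sigma\cut{h_\sigma}$.

For injective $\zeta\colon Z\to V$, $x\in V$, and $i=1,2$ put
\[
	\alpha_{i,\zeta}(x)=n^{1-|U_i|}\sum_{\psi_i}\prod_{e\in E(F_i)}f_e(\psi_i|_e)\,,
\]
where $\psi_i\colon Z\cup U_i\to V$ ranges over the injective extensions of~$\zeta$ with $\psi_i(c_i)=x$ and $\psi_i(U_i)\subseteq W_i$. Fact~\ref{fact:upper} gives
$0\le\alpha_{i,\zeta}\le K^{e(F_i)}$. As $W_1$ and~$W_2$ are disjoint, any two such extensions $\psi_1$ and~$\psi_2$ combine to an injective map. Hence
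\[
	\Lambda^*=n^{-|Z|}\sum_\zeta\prod_{e\in E(F_0)}f_e(\zeta|_e)\cdot
	\EE_{x_1,x_2}\,\alpha_{1,\zeta}(x_1)\,h_{\zeta|_S}(x_1,x_2)\,\alpha_{2,\zeta}(x_2)\,.
\]
The expectation has absolute value at most $K^{e(F_1)+e(F_2)}\cut{h_{\zeta|_S}}$, and it remains to apply Fact~\ref{fact:upper} to~$(F_0,S)$.
\end{proof}

\section{Paths in $4$-cycle-free graphs}\label{sec:paths}

The following lemma will be applied in the links. Its error term is an arbitrary function of the parameter governing the main term. This is achieved by comparing a coarse
partition with a much finer one, as in the strong regularity lemma of Alon, Fischer, Krivelevich, and Szegedy~\cite{AFKS00}; see also Tao~\cite{T06}.

\begin{lemma}[Path lemma]\label{lem:paths}
For all $K\ge1$, $\mu\in(0,1]$, and $\eta\colon\NN\to(0,1]$ there is~$M_0$ such that the following holds for sufficiently large~$n$.

Let~$G$ be a $K$-bounded graph on a set~$V$ of~$n$ vertices. Let~$\cW$ be a set of at least~$\mu n^{3/2}$ walks $(x_1,y,x_2)$ in~$G$, no two of which agree in $(x_1,y)$ or
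in~$(x_2,y)$. For $i=1,2$ let $f_i\colon V^2\to\RR$ be equal to~$\sqrt n$ on the pairs $(x_i,y)$ arising from~$\cW$ and to zero elsewhere. Then there are a positive integer $M\le M_0$, sets
$X_1,X_2\subseteq V$, and a function $u\colon V^2\to\RR$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:pa} at least $n^{3/2}/M$ walks in~$\cW$ satisfy $x_1\in X_1$ and $x_2\in X_2$,
\item\label{it:pb} $u\ge1/M$ on $X_1\times X_2$, and
\item\label{it:pc} $\cut{f_1*f_2-u}\le\eta(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\rho=\mu/20$ and, for every positive integer~$m$,
\[
	M(m)=\Bigl\lceil\frac{6Km}{\rho^2\mu}\Bigr\rceil\qquad\text{and}\qquad\eps(m)=\frac{\eta(M(m))}{2K}\,.
\]
For a partition~$\cQ$ of~$V$ let~$f_i^{\cQ}$ arise from~$f_i$ by averaging over the products of two classes. The \emph{index} of~$\cQ$ is
$\lVert f_1^{\cQ}\rVert_2^2+\lVert f_2^{\cQ}\rVert_2^2$. Writing $d_X(y)$ for the number of neighbours of~$y$ in a set~$X$, we have
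$\sum_yd_X(y)^2\le|X|^2+K\sqrt n\,|X|$, because~$G$ is $K$-bounded. By convexity,
\[
	\lVert f_i^{\cQ}\rVert_2^2\le\sum_{X\in\cQ}\frac{|X|}{n}\,\EE_y\Bigl(\frac{\sqrt n\,d_X(y)}{|X|}\Bigr)^2\le1+\frac{K|\cQ|}{\sqrt n}\,.
\]
So every partition with at most $\sqrt n/K$ classes has index at most~$4$. The sizes of all partitions below are bounded in terms of $K$, $\mu$, and~$\eta$, and thus this estimate applies
to them when~$n$ is large.

If $\cut{f_i-f_i^{\cQ}}>\eps$, then this is witnessed by the indicator functions of two sets, and refining~$\cQ$ by these sets raises the index by more than~$\eps^2$. Hence every
partition~$\cP$ has a refinement~$\cQ$, obtained in at most $4/\eps(|\cP|)^2$ such steps, with $\cut{f_i-f_i^{\cQ}}\le\eps(|\cP|)$ for $i=1,2$. We start with the trivial partition and
repeat the passage from~$\cP$ to~$\cQ$. One of the first $\lceil4/\rho^2\rceil$ rounds raises the index by at most~$\rho^2$. By Pythagoras' theorem, it provides a partition~$\cP$ with~$m$
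classes and a refinement~$\cQ$ such that
\begin{equation}\label{eq:strong}
	\lVert f_i^{\cQ}-f_i^{\cP}\rVert_1\le\lVert f_i^{\cQ}-f_i^{\cP}\rVert_2\le\rho\qquad\text{and}\qquad\cut{f_i-f_i^{\cQ}}\le\eps(m)
\end{equation}
for $i=1,2$. We take $M=M(m)$, which is bounded as required, and $u=f_1^{\cQ}*f_2^{\cQ}$. The degree bound gives $\EE_xf_i(x,y)\le K$, and the same then holds for~$f_i^{\cQ}$.
So~\ref{it:pc} follows from~\eqref{eq:compose}.

Call a vertex~$x$ \emph{$i$-good} for a class $Y\in\cP$ if $f_i^{\cQ}(x,y)\ge\rho$ for at least two thirds of the vertices $y\in Y$. Let~$B_i$ be the set of pairs $(x,y)$ such that~$x$ is
not $i$-good for the class of~$\cP$ containing~$y$. If~$x$ is not $i$-good for~$Y$, then the constant value~$\theta$ of $f_i^{\cP}(x,\cdot)$ on~$Y$ satisfies
\[
	\theta\le\rho+3\,\EE_{y\in Y}\bigl|f_i^{\cQ}(x,y)-f_i^{\cP}(x,y)\bigr|\,.
\]
Together with~\eqref{eq:strong} this yields $\EE[f_i^{\cP}1_{B_i}]\le4\rho$. Since~$B_i$ is a union of products of classes of~$\cQ$, we conclude that
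\[
	\EE[f_i1_{B_i}]=\EE[f_i^{\cQ}1_{B_i}]\le5\rho=\mu/4\,.
\]
In other words, at most $\mu n^{3/2}/4$ walks in~$\cW$ have $(x_i,y)\in B_i$.

At least $\mu n^{3/2}/2$ walks avoid both $B_1$ and~$B_2$. Choose a class $Y\in\cP$ containing the middle vertices of at least $\mu n^{3/2}/(2m)$ of them, and let~$X_i$ be the set of
vertices that are $i$-good for~$Y$. Then~\ref{it:pa} holds. Every vertex is the middle of at most~$K\sqrt n$ walks in~$\cW$, whence $|Y|\ge\mu n/(2Km)$. Finally, for $x_1\in X_1$ and
$x_2\in X_2$, both $f_1^{\cQ}(x_1,y)$ and $f_2^{\cQ}(x_2,y)$ are at least~$\rho$ for at least one third of the vertices $y\in Y$. Therefore
\[
	u(x_1,x_2)\ge\frac{\rho^2|Y|}{3n}\ge\frac{\rho^2\mu}{6Km}\ge\frac1M\,,
\]
which is~\ref{it:pb}.
\end{proof}

\section{Supersaturation}\label{sec:super}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
We fix~$K$ and argue by induction along Definition~\ref{def:admissible}, for all~$\mu$ simultaneously. Write $f=f^\Phi$. If~$F$ is a single hyperedge, then
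$\Lambda_F(f)=|\Phi|/(pn^k)\ge\mu$.

Now let $b$ and $F'=F-b$ be as in Definition~\ref{def:admissible}, and abbreviate $c'(\cdot)=c(F',K,\cdot)$. In both cases we shall select a subset $\Phi'\subseteq\Phi$. The restrictions of its
members to~$F'$ are distinct and form a scattered set. We denote the associated $H$-weighting of~$F'$ by~$f'$, so that $f'_e\le f_e$ for all $e\in E(F')$.

\smallskip
\noindent\emph{Case~\ref{it:A}.}
Since~$\Phi$ is scattered, exactly $d(\tau)pn$ of its members extend a given $\tau\in V^T$. So the set
\[
	\Phi'=\{\varphi\in\Phi\colon d(\varphi|_T)\ge\mu/2\}
\]
has at least $\mu pn^k/2$ elements. A map~$\psi$ contributing to $\Lambda_{F'}(f')$ agrees on each hyperedge of~$F'$ with some member of~$\Phi'$. One of these hyperedges contains~$T$, and hence
$d(\psi|_T)\ge\mu/2$. By the induction hypothesis,
\[
	\Lambda_{F'}(f;d)\ge\Lambda_{F'}(f';d)\ge\frac\mu2\,c'(\mu/2)\,.
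\]
In view of Lemma~\ref{lem:eliminate}, we may take $c=\mu c'(\mu/2)/4$.

\smallskip
\noindent\emph{Case~\ref{it:B}.}
With~$C$ as in Lemma~\ref{lem:decouple}, define for every positive integer~$M$
\[
	\mu_M=\frac{\mu}{2^{M+1}KM}\qquad\text{and}\qquad\eta(M)=\frac{c'(\mu_M)}{2CM}\,.
\]
Let~$M_0$ be given by Lemma~\ref{lem:paths} for $K$, $\mu/2$, and~$\eta$. We claim that
\[
	c=\min_{M\le M_0}\frac{c'(\mu_M)}{4M}
\]
is as desired. We take~$n$ so large that, in particular, the induction hypothesis applies to each of $\mu_1,\dots,\mu_{M_0}$.

For $\sigma\in V^S$ let~$\Phi_\sigma$ consist of the members of~$\Phi$ extending~$\sigma$. Each $\varphi\in\Phi_\sigma$ yields a walk $(\varphi(c_1),\varphi(b),\varphi(c_2))$ in the link of~$\sigma(S)$,
and no two of these walks agree in their first two or in their last two entries. In particular, $|\Phi_\sigma|\le Kn^{3/2}$. As $|\Phi|\ge\mu n^{k-2}n^{3/2}$, there are at least $\mu n^{k-2}/(2K)$
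maps~$\sigma$ with $|\Phi_\sigma|\ge\mu n^{3/2}/2$.

We apply Lemma~\ref{lem:paths} for each of them. The functions called $f_1$ and~$f_2$ there are $f_{e_1,\sigma}$ and~$f_{e_2,\sigma}$, and we obtain $M_\sigma$, $X_{1,\sigma}$, $X_{2,\sigma}$,
and~$u_\sigma$. Because of $\sum_{M\ge1}2^{-M}=1$, there is some $M\le M_0$ for which $\Sigma=\{\sigma\colon M_\sigma=M\}$ has at least $2^{-M}\mu n^{k-2}/(2K)$ elements. (It matters that the loss in this
step depends on~$M$ rather than on~$M_0$, as~$M_0$ depends on~$\eta$.) By Lemma~\ref{lem:paths}\ref{it:pa}, the set
\[
	\Phi'=\bigcup_{\sigma\in\Sigma}\bigl\{\varphi\in\Phi_\sigma\colon\varphi(c_1)\in X_{1,\sigma}\text{ and }\varphi(c_2)\in X_{2,\sigma}\bigr\}
\]
has at least $\mu_Mpn^k$ elements. Thus $\Lambda_{F'}(f')\ge c'(\mu_M)$.

Put $h_\sigma=\phi_\sigma-u_\sigma$ for $\sigma\in\Sigma$ and $h_\sigma=0$ otherwise, so that $\cut{h_\sigma}\le\eta(M)$ for all~$\sigma$. Consider a map~$\psi$ contributing to $\Lambda_{F'}(f')$ and let
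$\sigma=\psi|_S$. For $i=1,2$ the set $S\cup\{c_i\}$ is contained in a hyperedge of~$F'$, on which~$\psi$ agrees with a member of~$\Phi'$. Hence $\sigma\in\Sigma$ and $\psi(c_i)\in X_{i,\sigma}$.
Lemma~\ref{lem:paths}\ref{it:pb} now gives
\[
	\phi_\sigma\bigl(\psi(c_1),\psi(c_2)\bigr)\ge\frac1M+h_\sigma\bigl(\psi(c_1),\psi(c_2)\bigr)\,.
\]
Summing over~$\psi$ and applying Lemma~\ref{lem:decouple} to~$f'$, we arrive at
\[
	\Lambda_{F'}(f;\phi)\ge\Lambda_{F'}(f';\phi)\ge\frac{\Lambda_{F'}(f')}M+\Lambda_{F'}(f';h)\ge\frac{c'(\mu_M)}M-C\eta(M)\ge2c\,.
\]
By Lemma~\ref{lem:eliminate} this implies $\Lambda_F(f)\ge c$ for large~$n$.
\end{proof}

\section{Sparse counting lemma}\label{sec:counting}

\begin{proof}[Proof of Proposition~\ref{prop:counting}]
We use the same induction, for all~$\eps$ simultaneously. For a single hyperedge~$e$ we have $|\Lambda_F(f)-t_F(g)|=|\EE(f_e-g_e)|\le\delta$. For the induction step, observe that the hypotheses persist
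when we multiply $f_e$ and~$g_e$ by the same $[0,1]$-valued function of $k-1$ of their variables.

\smallskip
\noindent\emph{Case~\ref{it:A}.}
Let $d'(\tau)=\EE_y\,g_{T\cup\{b\}}(\tau,y)\in[0,1]$. Testing against the indicator functions of $\{d>d'\}$ and $\{d<d'\}$ shows $\lVert d-d'\rVert_1\le2\delta$. So
Lemma~\ref{lem:eliminate} and Fact~\ref{fact:upper} yield
\[
	|\Lambda_F(f)-\Lambda_{F'}(f;d')|\le2K^{e(F)}\delta+o(1)\,.
\]
Choose a hyperedge $e\supseteq T$ of~$F'$ and multiply both $f_e$ and~$g_e$ by~$d'$. The resulting families $f'$ and~$g'$ satisfy $\Lambda_{F'}(f')=\Lambda_{F'}(f;d')$ and $t_{F'}(g')=t_F(g)$. For small~$\delta$,
the induction hypothesis with~$\eps/2$ completes this case.

\smallskip
\noindent\emph{Case~\ref{it:B}.}
For each $\sigma\in V^S$ choose two test functions attaining $\cut{f_{e_i,\sigma}-g_{e_i,\sigma}}$. As~$\sigma$ varies, they form two functions of $k-1$ variables each. Treating separately the maps~$\sigma$ with
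positive and with negative discrepancy, we obtain $\EE_\sigma\cut{f_{e_i,\sigma}-g_{e_i,\sigma}}\le2\delta$. So by~\eqref{eq:compose} the $[0,1]$-valued functions $\gamma_\sigma=g_{e_1,\sigma}*g_{e_2,\sigma}$ satisfy
\[
	\EE_\sigma\cut{\phi_\sigma-\gamma_\sigma}\le4K\delta\,.
\]

Put $\xi=\eps/(8C)$. By the weak regularity lemma of Frieze and Kannan~\cite{FK99}, there is $J=J(\xi)$ such that every function $V^2\to[0,1]$ is within cut distance~$\xi$ of its average over the products of the classes
of some partition into at most~$J$ sets. Applying this to each~$\gamma_\sigma$, we find $[0,1]$-valued functions $\alpha_j$ and~$\beta_j$ such that
\[
	\widetilde\gamma_\sigma(x_1,x_2)=\sum_{j=1}^J\alpha_j(\sigma,x_1)\beta_j(\sigma,x_2)
\]
satisfies $\cut{\gamma_\sigma-\widetilde\gamma_\sigma}\le\xi$ for every~$\sigma$. Let $f^j$ and~$g^j$ arise from $f$ and~$g$ by attaching the factor~$\alpha_j$ to a hyperedge of~$F'$ containing $S\cup\{c_1\}$ and the
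factor~$\beta_j$ to one containing $S\cup\{c_2\}$. Lemmata~\ref{lem:eliminate} and~\ref{lem:decouple} give
\[
	\Bigl|\Lambda_F(f)-\sum_{j=1}^J\Lambda_{F'}(f^j)\Bigr|\le C(4K\delta+\xi)+o(1)\,.
\]
No hyperedge of~$F'$ contains both $c_1$ and~$c_2$. Fixing the images of all other vertices of~$F'$, we therefore see that
\[
	\Bigl|t_F(g)-\sum_{j=1}^Jt_{F'}(g^j)\Bigr|\le\xi\,.
\]
Finally, choose $\delta\le\xi/(4K)$ so small that the induction hypothesis guarantees $|\Lambda_{F'}(f^j)-t_{F'}(g^j)|\le\eps/(2J)$ for every~$j$. The total error is then at most $7\eps/8+o(1)$.
\end{proof}

\end{document}
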